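\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ph}{\varphi}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\BC}{\mathfrak{BC}}
\newcommand{\RC}{\mathfrak{RC}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclarePairedDelimiter{\abs}\lvert\rvert
\DeclarePairedDelimiter{\gen}\langle\rangle
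\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title[A cancellation-free formula]{A cancellation-free formula for the basis of the Burnside ring of a fusion system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cF$ be a saturated fusion system on a $p$-group $S$. Gelvin, Reeh and Yal\c{c}{\i}n expressed the orbit multiplicities of the irreducible $\cF$-stable sets $\alpha_P$ as alternating sums over broken chains. We show that each such sum is the cardinality of an explicit set of broken chains, and we cancel all the other chains by a sign-reversing involution. The formula also describes the restriction of $\alpha_P$ to any subgroup, and we characterize the stabilizers that occur. As an application we disprove, for every prime, the conjecture of Gelvin and Reeh on normalizers and centralizers in minimal characteristic bisets, and we prove it for subcentric subgroups.
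\end{abstract}

\maketitle

\section{Introduction}

A finite set $X$ with an action of a finite group $S$ is determined up to isomorphism by the numbers $c_Q(X)$ of orbits of type $S/Q$. It is also determined by its marks, the numbers $\abs{X^Q}$ of fixed points. These give two systems of coordinates on the Burnside ring $A(S)$. One passes from marks to orbits by M\"obius inversion, so formulas for orbit numbers tend to be alternating sums.

Let $\cF$ be a saturated fusion system on a finite $p$-group $S$. An $S$-set is $\cF$-stable if its marks are constant on $\cF$-conjugacy classes of subgroups, and the stable sets span the Burnside ring $A(\cF)$. S.~P.~Reeh \cite{Reeh} proved that they form a free commutative monoid, with one basis element $\alpha_P$ for each $\cF$-conjugacy class of subgroups $P$. His construction of $\alpha_P$ is inductive. A closed formula was found by M.~Gelvin, S.~P.~Reeh and E.~Yal\c{c}{\i}n \cite[Theorem 5.2]{GRY}:
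\begin{equation}\label{eqGRY}
c_Q(\alpha_P)=\frac{\abs{W_SP^*}}{\abs{W_SQ}}\sum_{\sigma\in\BC_\cF(Q,P)}(-1)^{\ell(\sigma)}.
\end{equation}
Here $P^*$ is a fully normalized conjugate of $P$, $W_SQ=N_SQ/Q$, and $\BC_\cF(Q,P)$ is the set of broken chains from $Q$ to $P$ (Definition \ref{defBroken}). They have a similar formula for the marks.

There is a great deal of cancellation in \eqref{eqGRY}, and the formula does not show that the result is nonnegative or when it is zero. Two partial cancellations are carried out in \cite[Propositions 6.3 and 6.4]{GRY}. Both leave an alternating sum, and they cannot be used together \cite[Remark 6.5]{GRY}.

The purpose of this paper is to remove all the cancellation. For subgroups $Q\leq T\leq S$ we define a set $\RC(Q,T;P)$ of \emph{reduced chains}. These are broken chains of the shape
\[
Q\sim Q^*<R_1\sim R_1^*<R_2\sim\dots\sim R_{d-1}^*<R_d,\qquad R_d\sim_\cF P,
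\]
in which every inclusion has index $p$, and each $R_i$ is forbidden to lie in one subgroup that is computed from $T$ and the earlier terms (Definitions \ref{defStep} and \ref{defReduced}). Our main theorem is the following.

\begin{theorem}\label{thmIntroMain}
Let $\cF$ be a saturated fusion system on a finite $p$-group $S$, let $P\leq S$, and let $Q\leq T\leq S$. The number of points of $\alpha_P$ whose stabilizer in $T$ equals $Q$ is $\abs{W_SP^*}\cdot\abs{\RC(Q,T;P)}$. In particular,
\[
c_Q(\alpha_P)=\frac{\abs{W_SP^*}}{\abs{W_SQ}}\cdot\abs{\RC(Q,S;P)},
\qquad
\abs{(\alpha_P)^Q}=\abs{W_SP^*}\cdot\abs{\RC(Q,Q;P)}.
\]
\end{theorem}

This is Theorem \ref{thmMain} below. It comes from a recursion without signs, proved in Section \ref{secCounting}, and it does not rely on \eqref{eqGRY}. Reduced chains all have sign $+1$. In Section \ref{secCancellation} we construct an explicit sign-reversing involution on the broken chains that are not reduced (Theorem \ref{thmInvolution}). Thus the reduced chains are what is left of \eqref{eqGRY} when every negative term has been cancelled.

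The reduced chains depend on some choices, although their number does not. In Section \ref{secStabilizers} we give a formula with nonnegative terms that involves no choices. We deduce a necessary and sufficient condition for a subgroup to be a stabilizer in $\alpha_P$ (Corollary \ref{corSupport}).

In Section \ref{secBisets} we apply this condition to the minimal characteristic biset $\Lambda_\cF$, which is the basis element of $A(\cF\times\cF)$ belonging to the diagonal subgroup of $S\times S$. Gelvin and Reeh \cite{GR} regard $\Lambda_\cF$ as a substitute for a group realizing $\cF$, and they study its normalizer and centralizer subbisets. For a fully normalized subgroup $P$ with $C_S(P)\leq P$ they prove
\begin{equation}\label{eqConjecture}
N_{\Lambda_\cF}(P)\cong\Lambda_{N_\cF(P)}\qquad\text{and}\qquad C_{\Lambda_\cF}(P)\cong\Lambda_{C_\cF(P)},
\end{equation}
and they conjecture that the hypothesis $C_S(P)\leq P$ can be dropped; see \cite[Theorem E]{GR} and the discussion after it. We are not aware of later progress on the conjecture. It turns out to be false, although it holds for the subcentric subgroups introduced by E.~Henke \cite{Henke}.

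\begin{theorem}\label{thmIntroBisets}
\leavevmode
\begin{enumerate}
\item For every prime $p$ there are a saturated fusion system $\cF$ on a $p$-group and a fully normalized subgroup $P$ of order $p$ for which both isomorphisms in \eqref{eqConjecture} fail.
\item Both isomorphisms hold whenever $\cF$ is saturated, $P$ is fully normalized, and $N_\cF(P)$ is constrained.
\end{enumerate}
\end{theorem}

The two parts are proved as Theorems \ref{thmCounterexample} and \ref{thmSubcentric}.

\section{Stable sets and broken chains}\label{secBackground}

In this section we fix notation and state what we need from \cite{Reeh} and \cite{GRY}. Throughout the paper $\cF$ is a saturated fusion system on a finite $p$-group $S$; our reference for fusion systems is \cite{AKO}. We write ${}^ga=c_g(a)=gag^{-1}$. All $S$-sets are finite.

An $S$-set $X$ is \emph{$\cF$-stable} if for every $T\leq S$ and $\ph\in\cF(T,S)$ there is a bijection $\beta\colon X\to X$ with
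\begin{equation}\label{eqStable}
\beta(ax)=\ph(a)\beta(x)\qquad\text{for all }a\in T,\ x\in X.
\end{equation}
By \cite[Lemma 4.1]{Reeh} it is equivalent to ask that $\abs{X^Q}=\abs{X^{Q'}}$ whenever $Q\sim_\cF Q'$.

\begin{prop}[{\cite[Proposition 4.8 and Theorem A]{Reeh}}]\label{propBasis}
For each $P\leq S$ there is an $\cF$-stable set $\alpha_P$, unique up to isomorphism, such that for all fully normalized $Q\leq S$ we have $c_Q(\alpha_P)=1$ if $Q\sim_\cF P$ and $c_Q(\alpha_P)=0$ otherwise. These sets, one for each $\cF$-conjugacy class, freely generate the commutative monoid of $\cF$-stable sets.
\end{prop}

We use saturation through the following standard fact.

\begin{lemma}[{\cite[Lemma I.2.6(c)]{AKO}}]\label{lemNormalizerMap}
If $Q'$ is a fully normalized $\cF$-conjugate of $Q$, then some $\ph\in\cF(N_SQ,N_SQ')$ satisfies $\ph(Q)=Q'$.
\end{lemma}

We now choose, once and for all,
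\begin{itemize}
\item a fully normalized representative of each $\cF$-conjugacy class of subgroups, writing $Q^*$ for the representative of the class of $Q$;
\item for each $Q\leq S$, a morphism $\ph_Q\in\cF(N_SQ,N_SQ^*)$ with $\ph_Q(Q)=Q^*$;
\item a chief series $1=S_0<S_1<\dots<S_r=S$, so that $S_j\trianglelefteq S$ and $\abs{S_j}=p^j$.
\end{itemize}

A \emph{chain} is a sequence $\tau=(A_0<\dots<A_m)$ of subgroups of $S$. It \emph{starts} at $A_0$, its \emph{top} is $A_m$, and its length is $\abs\tau=m$. It is \emph{trivial} if $m=0$, and it \emph{lies in} a subgroup $H$ if $A_m\leq H$.

\begin{definition}[{\cite[Definition 5.1]{GRY}}]\label{defBroken}
A \emph{broken chain} from $Q$ to $P$ is a sequence $\sigma=(\sigma_0,\dots,\sigma_k)$ of chains, $k\geq0$, with tops $R_0,\dots,R_k$, such that
\begin{itemize}
\item $\sigma_0$ starts at $Q$, and $R_k\sim_\cF P$;
\item for $1\leq i\leq k$, the chain $\sigma_i$ is nontrivial and starts at $R_{i-1}^*$.
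\end{itemize}
Its total length is $\ell(\sigma)=k+\sum_i\abs{\sigma_i}$, and its sign is $(-1)^{\ell(\sigma)}$. The set of these broken chains is $\BC_\cF(Q,P)$.
\end{definition}

For $Q\leq T\leq S$, let $\BC(Q,T;P)$ be the set of $\sigma\in\BC_\cF(Q,P)$ for which $\sigma_0$ lies in $T$. With $T=S$ we get all broken chains. With $T=Q$ we get those with trivial $\sigma_0$, which index the formula for the marks in \cite[Corollary 5.4]{GRY}.

\section{Counting points with a given stabilizer}\label{secCounting}

In this section we introduce a family of numbers that contains both the marks and the orbit numbers, and we show that it satisfies a recursion without signs. For an $S$-set $X$ and $Q\leq T\leq S$, put
\[
\nu_X(Q,T)=\abs{\{x\in X\mid\Stab_T(x)=Q\}}.
\]
An orbit $S/Q$ has $\abs{W_SQ}$ points with stabilizer $Q$, so
\begin{equation}\label{eqExtremes}
\nu_X(Q,S)=\abs{W_SQ}\cdot c_Q(X),\qquad \nu_X(Q,Q)=\abs{X^Q}.
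\end{equation}

The next lemma compares the action of a normalizer with the action of its image under a morphism of $\cF$. This idea underlies the construction of $\alpha_P$ in \cite{Reeh} and \cite[Section 4]{GR}, which in turn develops \cite[Proposition 5.5]{BLO}.

\begin{lemma}\label{lemTransport}
Let $X$ be an $S$-set and $Q\leq T\leq S$.
\begin{enumerate}
\item $\nu_X(Q,T)=\nu_X(Q,N_TQ)$.
\item If $X$ is $\cF$-stable and $\ph\in\cF(N_TQ,S)$, then $\nu_X(Q,T)=\nu_X(\ph(Q),\ph(N_TQ))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in X^Q$ and $L=\Stab_T(x)$. The stabilizer of $x$ in $N_TQ$ is $N_LQ$. Since $L$ is a $p$-group, $N_LQ=Q$ if and only if $L=Q$. This proves (i). A bijection as in \eqref{eqStable} for $\ph$ takes a point with stabilizer $A$ in $N_TQ$ to a point with stabilizer $\ph(A)$ in $\ph(N_TQ)$, so (ii) follows from (i).
\end{proof}

The lemma moves a pair $(Q,T)$ into $N_SQ^*$. We then enlarge the second group to all of $N_SQ^*$, by a factor $p$ at a time, and record the first moment at which the stabilizer of a point grows. The use of a chief series for this purpose is modelled on the labelling of supersolvable lattices \cite{Stanley}.

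\begin{definition}\label{defStep}
The \emph{filtration} of a pair $Q\leq T$ of subgroups of $S$ consists of the groups
\[
H_j=\ph_Q(N_TQ)\cdot(S_j\cap N_SQ^*),\qquad 0\leq j\leq r.
\]
A \emph{step from $(Q,T)$} is a pair $(R,H_j)$, with $1\leq j\leq r$, such that
\[
Q^*<R\leq H_j,\qquad \abs{R:Q^*}=p,\qquad R\not\leq H_{j-1}.
\]
\end{definition}

The groups $S_j\cap N_SQ^*$ are normal in $N_SQ^*$, and each has index at most $p$ in the next. Hence the $H_j$ are subgroups, and
\[
Q^*\leq\ph_Q(N_TQ)=H_0\leq H_1\leq\dots\leq H_r=N_SQ^*,\qquad\abs{H_j:H_{j-1}}\leq p.
\]
A subgroup $R\leq S$ containing $Q^*$ with index $p$ normalizes $Q^*$. It is therefore the first entry of exactly one step if $R\not\leq H_0$, and of no step if $R\leq H_0$.

\begin{prop}\label{propRecursion}
If $X$ is $\cF$-stable and $Q\leq T\leq S$, then
\[
\nu_X(Q,T)=\abs{W_SQ^*}\cdot c_{Q^*}(X)+\sum_{(R,U)}\nu_X(R,U),
\]
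where the sum is over all steps from $(Q,T)$.
\end{prop}

\begin{proof}
By Lemma \ref{lemTransport}, the left side is the cardinality of
\[
Y=\{x\in X\mid\Stab_{H_0}(x)=Q^*\}.
\]
The points of $X$ with $\Stab_{H_r}(x)=Q^*$ all belong to $Y$, and there are $\abs{W_SQ^*}\cdot c_{Q^*}(X)$ of them by Lemma \ref{lemTransport}(i) and \eqref{eqExtremes}.

For any other $x\in Y$, let $j\geq1$ be least such that $R=\Stab_{H_j}(x)$ is larger than $Q^*$. Then $R\cap H_{j-1}=Q^*$, so $\abs{R:Q^*}\leq\abs{H_j:H_{j-1}}\leq p$. Thus $(R,H_j)$ is a step.

Conversely, let $(R,H_j)$ be a step and let $x\in X$ have $\Stab_{H_j}(x)=R$. Then $\Stab_{H_{j-1}}(x)=R\cap H_{j-1}=Q^*$. So $x\in Y$, and $(R,H_j)$ is the step assigned to $x$ above. Hence this step is assigned to exactly $\nu_X(R,H_j)$ points.
\end{proof}

\section{Reduced chains and the main theorem}\label{secMain}

Iterating Proposition \ref{propRecursion} produces sequences of steps, and we record these as broken chains.

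\begin{definition}\label{defReduced}
Let $Q\leq T\leq S$ and $P\leq S$. Suppose that
\[
(Q,T)=(R_0,U_0),\ (R_1,U_1),\ \dots,\ (R_d,U_d),\qquad d\geq0,
\]
is a sequence in which each pair after the first is a step from its predecessor, and that $R_d\sim_\cF P$. Then we call the broken chain
\[
\bigl((Q),\ (R_0^*<R_1),\ (R_1^*<R_2),\ \dots,\ (R_{d-1}^*<R_d)\bigr)
\]
a \emph{reduced chain} from $(Q,T)$ to $P$. The set of these is $\RC(Q,T;P)$.
\end{definition}

A step from a given pair is determined by its first entry, so a reduced chain in $\RC(Q,T;P)$ determines its sequence of pairs. We have $\RC(Q,T;P)\subseteq\BC(Q,T;P)$. Every reduced chain has total length $2d$, where $p^d=\abs P/\abs Q$, and so has sign $+1$.

\begin{theorem}\label{thmMain}
For all $P\leq S$ and $Q\leq T\leq S$,
\[
\nu_{\alpha_P}(Q,T)=\abs{W_SP^*}\cdot\abs{\RC(Q,T;P)}.
\]
In particular,
\[
c_Q(\alpha_P)=\frac{\abs{W_SP^*}}{\abs{W_SQ}}\cdot\abs{\RC(Q,S;P)},
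\qquad
\abs{(\alpha_P)^Q}=\abs{W_SP^*}\cdot\abs{\RC(Q,Q;P)}.
\]
\end{theorem}

\begin{proof}
Put $\varepsilon=1$ if $Q\sim_\cF P$ and $\varepsilon=0$ otherwise. Sorting the reduced chains by their first step gives
\[
\abs{\RC(Q,T;P)}=\varepsilon+\sum_{(R,U)}\abs{\RC(R,U;P)},
\]
where $(R,U)$ runs through the steps from $(Q,T)$. Propositions \ref{propBasis} and \ref{propRecursion} give
\[
\nu_{\alpha_P}(Q,T)=\varepsilon\cdot\abs{W_SP^*}+\sum_{(R,U)}\nu_{\alpha_P}(R,U).
\]
Every step has $\abs R=p\abs Q$, and there are no steps when $Q=S$. The first formula follows by induction on $\abs{S:Q}$, and the other two follow from \eqref{eqExtremes}.
\end{proof}

\begin{example}\label{exA6}
Let $S=D_8$ and $\cF=\cF_S(A_6)$, the running example of \cite{GRY}. Write $Z$ for the center, $C_4$ for the cyclic subgroup of order $4$, and $V^1,V^2$ for the two four-groups. The five subgroups of order $2$ are $\cF$-conjugate, with representative $Z$, and every other subgroup is alone in its class. We take the chief series $1<Z<C_4<S$. Let $\ph_Q$ be the identity if $Q\trianglelefteq S$, and an automorphism of $V^i$ if $Q<V^i$ is not normal in $S$.

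Let $Q<V^1$ be noncentral of order $2$. The pair $(Q,S)$ has $H_0=V^1$, so its steps are $(C_4,S)$ and $(V^2,S)$. There are no steps from these two pairs. Hence $\RC(Q,S;P)$ has one element if $P^*$ is $Z$, $C_4$ or $V^2$, and it is empty otherwise. We get
\[
c_Q(\alpha_Z)=2,\qquad c_Q(\alpha_{C_4})=c_Q(\alpha_{V^2})=1,
\]
and $S/Q$ occurs in no other basis element. For $P=S$, the empty set of reduced chains replaces the ten broken chains of \cite[Example 5.5]{GRY}.

For the cardinalities we start from $(1,1)$. Its steps are $(Z,Z)$ and the four pairs $(Q,S)$ with $Q$ noncentral of order $2$. The steps from $(Z,Z)$ are $(C_4,C_4)$, $(V^1,S)$ and $(V^2,S)$, and the only step from $(C_4,C_4)$ is $(S,S)$. This gives the following table, in agreement with \cite[Example 3.2]{GRY}.
\[
\begin{array}{c|rrrrrr}
P&1&Z&V^1&C_4&V^2&S\\\hline
\abs{\RC(1,1;P)}&1&5&3&5&3&1\\
\abs{W_SP}&8&4&2&2&2&1\\
\abs{\alpha_P}&8&20&6&10&6&1
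\end{array}
\]
\end{example}

\section{Cancellation of broken chains}\label{secCancellation}

In this section we pair off the broken chains that are not reduced. The basic move inserts or deletes an intersection with a fixed subgroup. Arguments of this kind are standard for M\"obius functions of subgroup lattices (compare \cite{KT}).

Let $\tau=(A_0<\dots<A_m)$ be a chain, and let $H$ be a subgroup with $A_0\leq H$ and $A_m\not\leq H$. Let $A_i$ be the first term not contained in $H$, and put $B=A_i\cap H$, so that $A_{i-1}\leq B<A_i$. Call $\tau$ \emph{$H$-switchable} if $B\neq A_0$. In that case the \emph{$H$-switch} of $\tau$ is obtained by deleting $B$ if $B=A_{i-1}$, and by inserting $B$ otherwise.

\begin{lemma}\label{lemSwitch}
With this notation the following hold.
\begin{enumerate}
\item The $H$-switch is an involution on the $H$-switchable chains. It preserves the start and the top, and it changes the length by one.
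\item The chain $\tau$ fails to be $H$-switchable if and only if $A_1\cap H=A_0$.
\item If $H=N_SA_0$, then $\tau$ is $H$-switchable.
\end{enumerate}
\end{lemma}

\begin{proof}
For a switchable chain $A_0<B<A_m$, so the switch keeps both ends. It also keeps the first term not contained in $H$, and hence the group $B$. This proves (i). If $B=A_0$, then $A_{i-1}=A_0$, so $i=1$ and $A_1\cap H=A_0$. The converse is clear, and (ii) follows. Part (iii) holds because $N_{A_1}A_0>A_0$.
\end{proof}

\begin{theorem}\label{thmInvolution}
Let $P\leq S$ and $Q\leq T\leq S$. The construction below is an involution on $\BC(Q,T;P)\setminus\RC(Q,T;P)$ that changes the total length by one. Consequently
\[
\sum_{\sigma\in\BC(Q,T;P)}(-1)^{\ell(\sigma)}=\abs{\RC(Q,T;P)}.
\]
\end{theorem}

\begin{proof}
We use downward induction on $\abs Q$. If $\abs Q\geq\abs P$, then $\BC(Q,T;P)$ is empty or consists of the reduced chain $((Q))$. So let $\abs Q<\abs P$. Let $H_0\leq\dots\leq H_r$ be the filtration of $(Q,T)$, and put $H_{r+1}=S$. We pair the broken chains $\sigma=(\sigma_0,\dots,\sigma_k)$ in four rounds.

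\emph{Round 1.} If $\sigma_0$ does not lie in $N_SQ$, replace it by its $N_SQ$-switch. By Lemma \ref{lemSwitch} this pairs all such broken chains among themselves. In the remaining ones $\sigma_0$ lies in $N_TQ$.

\emph{Round 2.} If $\sigma_0$ is nontrivial, we pair
\[
(\sigma_0,\sigma_1,\dots,\sigma_k)\quad\text{with}\quad((Q),\ph_Q(\sigma_0),\sigma_1,\dots,\sigma_k).
\]
The latter is a broken chain, since $\ph_Q(\sigma_0)$ starts at $Q^*$ and its top is $\cF$-conjugate to the top of $\sigma_0$. Its total length is $\ell(\sigma)+1$. As $\ph_Q$ maps $N_TQ$ isomorphically onto $H_0$, every broken chain whose initial chain is trivial and whose next chain lies in $H_0$ is obtained exactly once.

The broken chains that now remain are those with $\sigma_0=(Q)$ and
\[
\sigma_1=(Q^*<A_1<\dots<A_m),\qquad A_m\not\leq H_0.
\]
Note that $k\geq1$, because $Q\not\sim_\cF P$.

\emph{Round 3.} Let $j$ be least with $A_m\leq H_j$, so $1\leq j\leq r+1$. If $\sigma_1$ is $H_{j-1}$-switchable, replace it by its $H_{j-1}$-switch. This keeps $A_m$, and hence $j$, so it is a pairing. By Lemma \ref{lemSwitch}(iii) it applies whenever $j=r+1$. By Lemma \ref{lemSwitch}(ii) the broken chains left over are those with $j\leq r$ and $A_1\cap H_{j-1}=Q^*$.

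\emph{Round 4.} For such a broken chain, $\abs{A_1:Q^*}\leq\abs{H_j:H_{j-1}}\leq p$. So $(A_1,H_j)$ is a step from $(Q,T)$, and
\[
\sigma'=((A_1<\dots<A_m),\sigma_2,\dots,\sigma_k)\in\BC(A_1,H_j;P).
\]
Conversely, take a step $(R,H_j)$ and any element of $\BC(R,H_j;P)$. The top of its initial chain is contained in $H_j$, and it is not contained in $H_{j-1}$ because it contains $R$. Also $R\cap H_{j-1}=Q^*$. So if we add $Q^*$ at the start of the initial chain and put the trivial chain $(Q)$ in front, we get a broken chain left over from Round~3. Hence $\sigma\mapsto\sigma'$ is a bijection from the leftover broken chains to
\[
\coprod_{(R,U)}\BC(R,U;P),
\]
the union being over the steps from $(Q,T)$. It lowers the total length by $2$, and by Definition \ref{defReduced} it maps $\RC(Q,T;P)$ onto $\coprod\RC(R,U;P)$. The involutions given by induction now pair all leftover broken chains that are not reduced.
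\end{proof}

\begin{remark}
Theorems \ref{thmMain} and \ref{thmInvolution} together contain \eqref{eqGRY} as the case $T=S$, and the formula for the marks in \cite{GRY} as the case $T=Q$. Round~2 is related to the cancellation in \cite[Proposition 6.3]{GRY}, where a chain is broken and its upper part is conjugated by an element of $S$. That move is only available at subgroups that are $S$-conjugate to their representatives. Passing to the normalizer first makes it available at every subgroup.
\end{remark}

\section{Stabilizers in the irreducible stable sets}\label{secStabilizers}

We now give two further formulas with nonnegative terms, and we use the first to decide when $c_Q(\alpha_P)\neq0$. Let $X$ be $\cF$-stable and $\ph\in\cF(N_SQ,S)$. For $R\leq S$ write $\ph^{-1}(R)=\{a\in N_SQ\mid\ph(a)\in R\}$. Apply Lemma \ref{lemTransport}(ii) with $T=S$, and sort the points by their stabilizers in $S$. This gives
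\begin{equation}\label{eqOneStep}
\nu_X(Q,S)=\sum_{\substack{R\leq S\\ \ph^{-1}(R)=Q}}\nu_X(R,S).
\end{equation}

Let $\cE(Q)$ be the set of $\ph\in\cF(N_SQ,S)$ for which $\ph(Q)$ is fully normalized. It is nonempty by Lemma \ref{lemNormalizerMap}. The numbers
\[
w(Q,R)=\frac{\abs{\{\ph\in\cE(Q)\mid\ph^{-1}(R)=Q\}}}{\abs{\cE(Q)}}
\]
do not depend on any choices. We also let $b(Q,R)$ be the number of double cosets $NsR\subseteq S$ with $N\cap{}^sR=Q^*$, where $N=\ph_Q(N_SQ)$. This condition is independent of the representative $s$ because $Q^*\trianglelefteq N$.

\begin{prop}\label{propOtherFormulas}
For $P,Q\leq S$ we have
\begin{align}
c_Q(\alpha_P)&=\frac{\abs{W_SP^*}}{\abs{W_SQ}}\sum w(Q_0,Q_1)\cdots w(Q_{k-1},Q_k)\label{eqCanonical}\\
&=\sideset{}{'}\sum b(Q_0,Q_1)\cdots b(Q_{k-1},Q_k)\cdot\frac{\abs{N_SP^*}}{\abs{N_SQ_k}}.\label{eqIntegral}
\end{align}
Both sums are over sequences of subgroups $Q=Q_0,Q_1,\dots,Q_k$ of strictly increasing orders, with $k\geq0$ and $Q_k\sim_\cF P$. In the second sum $Q_1,\dots,Q_k$ are taken from a fixed set of representatives of the $S$-conjugacy classes, and every term is a nonnegative integer.
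\end{prop}

\begin{proof}
Let $X=\alpha_P$, and let $\varepsilon$ be as in the proof of Theorem \ref{thmMain}. Every $R$ in \eqref{eqOneStep} contains $\ph(Q)$. If $\ph\in\cE(Q)$, the term $R=\ph(Q)$ equals $\varepsilon\cdot\abs{W_SP^*}$ by Proposition \ref{propBasis}. Averaging over $\cE(Q)$ gives
\[
\nu_X(Q,S)=\varepsilon\cdot\abs{W_SP^*}+\sum_{\abs R>\abs Q}w(Q,R)\,\nu_X(R,S),
\]
and \eqref{eqCanonical} follows by iteration.

Let $N=\ph_Q(N_SQ)$. By Lemma \ref{lemTransport} we have $c_Q(X)=\nu_X(Q^*,N)/\abs{N:Q^*}$, which is the number of $N$-orbits of type $N/Q^*$ in $X$. An orbit $S/R$ contains $b(Q,R)$ of these. If $b(Q,R)\neq0$, then $\abs R>\abs Q$ or $R$ is $S$-conjugate to $Q^*$, and $b(Q,Q^*)=\abs{N_SQ^*:N}$. Hence
\[
c_Q(X)=\varepsilon\cdot\frac{\abs{N_SP^*}}{\abs{N_SQ}}+\sum_{\abs R>\abs Q}b(Q,R)\,c_R(X),
\]
with $R$ running through the representatives. Iteration gives \eqref{eqIntegral}.
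\end{proof}

Formula \eqref{eqIntegral} can be read as a closed form of the inductive construction in \cite{Reeh}.

\begin{cor}\label{corSupport}
A subgroup $Q$ is the stabilizer of a point of $\alpha_P$ if and only if there are subgroups $Q=Q_0,Q_1,\dots,Q_k$ of $S$, with $k\geq0$ and $Q_k\sim_\cF P$, and morphisms $\ph_i\in\cF(N_SQ_{i-1},S)$ such that $\ph_i^{-1}(Q_i)=Q_{i-1}$ for $1\leq i\leq k$.

In particular, if $R$ is a stabilizer in $\alpha_P$ and $\ph^{-1}(R)=Q$ for some $\ph\in\cF(N_SQ,S)$, then $Q$ is a stabilizer in $\alpha_P$.
\end{cor}

\begin{proof}
If $c_Q(\alpha_P)\neq0$, a nonzero term of \eqref{eqCanonical} supplies the subgroups and the morphisms. Conversely, given such data, \eqref{eqOneStep} shows that $\nu_{\alpha_P}(Q_{i-1},S)\geq\nu_{\alpha_P}(Q_i,S)$ for all $i$, and $\nu_{\alpha_P}(Q_k,S)>0$ by \eqref{eqCanonical}.
\end{proof}

\section{An application to minimal characteristic bisets}\label{secBisets}

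In this section we settle the conjecture of Gelvin and Reeh. We view an $(S,S)$-biset as an $(S\times S)$-set by $(a,b)\omega=a\omega b^{-1}$. For $\psi\in\cF(Q,S)$ put
\[
\Delta(Q,\psi)=\{(\psi(a),a)\mid a\in Q\},
\]
and write $\Delta(Q)$ when $\psi$ is the inclusion. A biset $\Omega$ is \emph{characteristic} for $\cF$ if it is $(\cF\times\cF)$-stable, all its stabilizers have the form $\Delta(Q,\psi)$ with $\psi$ in $\cF$, and $\abs\Omega/\abs S$ is prime to $p$.

\begin{theorem}[{\cite[Corollary 3.8, Theorem 5.3, Corollary 5.4]{GR}}]\label{thmGR}
The irreducible $(\cF\times\cF)$-stable set $\Lambda_\cF=\alpha_{\Delta(S)}$ is characteristic for $\cF$, and every characteristic biset for $\cF$ contains a copy of it. The subgroup $\Delta(Q)$ is fully normalized in $\cF\times\cF$ if and only if $Q$ is fully normalized in $\cF$.
\end{theorem}

It follows from Proposition \ref{propBasis} that
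\begin{equation}\label{eqNoDiagonal}
c_{\Delta(Q)}(\Lambda_\cF)=0\qquad\text{if $Q$ is fully normalized and $Q\neq S$}.
\end{equation}
By stability, every $\psi\in\cF(Q,S)$ satisfies
\begin{equation}\label{eqNonempty}
\abs[\big]{\Lambda_\cF^{\Delta(Q,\psi)}}=\abs[\big]{\Lambda_\cF^{\Delta(Q)}}\geq\abs[\big]{\Lambda_\cF^{\Delta(S)}}>0.
\end{equation}
The \emph{centralizer} and the \emph{normalizer} of $P\leq S$ in a characteristic biset $\Omega$ are
\[
C_\Omega(P)=\Omega^{\Delta(P)}\qquad\text{and}\qquad N_\Omega(P)=\coprod_{\gamma\in\Aut_\cF(P)}\Omega^{\Delta(P,\gamma)}.
\]
They are bisets for $C_S(P)$ and $N_SP$, respectively. If $P$ is fully normalized, then $C_\cF(P)$ and $N_\cF(P)$ are saturated \cite[Theorem I.5.5]{AKO}, so the bisets in \eqref{eqConjecture} are defined.

\subsection{A counterexample for every prime}

We will use Corollary \ref{corSupport} to produce an orbit in $N_{\Lambda_\cF}(P)$ that \eqref{eqNoDiagonal} excludes from $\Lambda_{N_\cF(P)}$.

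Fix a prime $q\equiv1\pmod{2p}$. Then $1+q+\dots+q^{p-1}$ is divisible by $p$ but not by $p^2$. Let $\theta$ generate the Sylow $p$-subgroup of $\FF_{q^p}^\times$, and let $p^e$ be its order. The $p$-part of $q-1$ is $p^{e-1}$. So $\zeta=\theta^{q-1}$ has order $p$ and lies in $\FF_q$. Moreover $\theta^p\neq1$, and $\theta^p$ has order at least $4$ if $p=2$.

Let $E=\mathrm{PGL}_p(q^p)$, with the standard basis written $v_0,\dots,v_{p-1}$. Let $A\leq E$ be the image of the group of diagonal matrices with entries in $\gen\theta$. Let $x\in E$ be the cyclic shift $v_i\mapsto v_{i+1}$, with indices modulo $p$, and define elements of $E$ by
\[
z=\diag(1,\zeta,\dots,\zeta^{p-1}),\qquad
\delta=\diag(1,\theta,\dots,\theta^{p-1}),\qquad
f=(\zeta^{ij})_{0\leq i,j<p}.
\]
The group $B=A\gen x$ has order $p^{e(p-1)+1}$. This is the $p$-part of $\prod_{i=2}^p(q^{pi}-1)$, so $B$ is a Sylow $p$-subgroup of $E$. The element $z$ is central in $B$.

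Let $t$ be the automorphism of $E$ that raises matrix entries to the $q$th power. It has order $p$, it normalizes $A$, and it fixes $x$, $z$ and $f$. Matrix multiplication gives
\begin{equation}\label{eqRelations}
{}^fx=z,\qquad{}^fz=x^{-1},\qquad{}^t\delta=z\delta.
\end{equation}
Put $V=\gen{x,z}$ and $V'={}^\delta V$. These are subgroups of $B$ of order $p^2$.

\begin{lemma}\label{lemPGL}
In the group $E\rtimes\gen t$ the following hold.
\begin{enumerate}
\item $C_B(x)=C_B(xt)=V$.
\item If $V<Y\leq B$, then $Z(Y)=\gen z$.
\item $V\cap V'=\gen z$.
\item The element $h=\delta f$ satisfies ${}^h(xt)=t$ and ${}^hV=V'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Written additively, $A$ is $(\ZZ/p^e)[X]/(1+X+\dots+X^{p-1})$, where $x$ acts as $X$ and $t$ acts as $q$. Let $u\in\{1,q\}$. The kernel of $uX-1$ on $A$ has the same order as its cokernel, which is $\ZZ/(p^e,\,1+u+\dots+u^{p-1})=\ZZ/p$. Both kernels contain $z$, so $C_A(x)=C_A(xt)=\gen z$. Since $x$ commutes with $x$ and with $xt$, the claim follows.

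(ii) By (i) we have $\gen z\leq Z(Y)\leq V$ and $x\notin Z(Y)$.

(iii) Both groups contain $z$, so it suffices to show that ${}^\delta x\notin V$. Otherwise
\[
\delta x\delta^{-1}x^{-1}=\diag(\theta^{-p},1,\dots,1)
\]
would be a nontrivial element of $V\cap A=\gen z$. Such elements have order $p$ and have $p$ distinct diagonal entries. The displayed element has a repeated entry if $p$ is odd, and it has order at least $4$ if $p=2$.

(iv) By \eqref{eqRelations} we have ${}^fV=V$ and ${}^f(xt)=zt=\delta^{-1}t\delta$.
\end{proof}

Let $t$ also act on $U=C_p\times C_p$ as an automorphism of order $p$. Put
\[
G=(U\times E)\rtimes\gen t,\qquad S=(U\times B)\rtimes\gen t,\qquad\cF=\cF_S(G).
\]
The group $S$ is a Sylow $p$-subgroup of $G$, so $\cF$ is saturated. Let $P<U$ be a subgroup of order $p$ that is not normalized by $t$. Then $N_GP=C_G(P)=U\times E$, and $N_SP=U\times B$ is a Sylow $p$-subgroup of this group. Hence $P$ is fully normalized and $N_\cF(P)=C_\cF(P)$. Since $\Aut_\cF(P)=1$, we also have $N_\Omega(P)=C_\Omega(P)$ for every characteristic biset $\Omega$.

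\begin{theorem}\label{thmCounterexample}
For this $\cF$ and $P$, and for every characteristic biset $\Omega$ of $\cF$, the biset $N_\Omega(P)=C_\Omega(P)$ is not isomorphic to $\Lambda_{N_\cF(P)}=\Lambda_{C_\cF(P)}$.
\end{theorem}

\begin{proof}
Put $D=U\gen t$ and $R=U\gen{xt}$. We have $S=DB$ and $D\cap B=1$, and both $V$ and $f$ centralize $D$. Conjugation by $f$ therefore defines $\psi\in\Aut_\cF(DV)$, which is the identity on $D$ and sends $z$ to $x^{-1}$.

We first show that $\Delta(DV,\psi)$ is a stabilizer in $\Lambda_\cF$. By \eqref{eqNonempty} it fixes a point. The stabilizer of this point is $\Delta(L,c_g)$, where $DV\leq L\leq S$, $g\in G$, and $c_g$ extends $\psi$. Let $Y=L\cap B$. Then ${}^gY\leq S\cap E=B$ and ${}^gV=V$. If $Y>V$, then $Y$ and ${}^gY$ both have center $\gen z$ by Lemma \ref{lemPGL}(ii). So $g$ normalizes $\gen z$, which contradicts $\psi(z)=x^{-1}$. Hence $Y=V$, and $L=DY=DV$.

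Next we show that $\Delta(R)$ is a stabilizer in $\Lambda_\cF$. The group $R/U$ has order $p$, so its normalizer in $S/U\cong B\gen{xt}$ is its centralizer. Lemma \ref{lemPGL}(i) gives $N_SR=RV$, and therefore
\[
N_{S\times S}\Delta(R)\leq RV\times RV.
\]
By Lemma \ref{lemPGL}(iv), the map $c_h$ takes $R$ onto $D$ and $RV$ onto $DV'\leq S$. Let $\ph$ be the restriction of $c_h\times c_h$ to $N_{S\times S}\Delta(R)$. It is a morphism of $\cF\times\cF$ with image in $DV'\times DV'$.

By Lemma \ref{lemPGL}(iii) we have $DV\cap DV'=D\gen z$. So an element $(\psi(a),a)$ of $\Delta(DV,\psi)$ lies in $DV'\times DV'$ if and only if both $a$ and $\psi(a)$ lie in $D\gen z$. Since $\psi(z)=x^{-1}$, this happens exactly when $a\in D$. Thus
\[
\Delta(DV,\psi)\cap(DV'\times DV')=\Delta(D),\qquad\text{and so}\qquad\ph^{-1}(\Delta(DV,\psi))=\Delta(R).
\]
By Corollary \ref{corSupport}, some $\omega\in\Lambda_\cF$ has stabilizer $\Delta(R)$.

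By Theorem \ref{thmGR} we may regard $\omega$ as a point of $\Omega$. It lies in $C_\Omega(P)$ because $P\leq R$. Its stabilizer in $N_SP\times N_SP$ is $\Delta(R\cap(U\times B))=\Delta(U)$. But $U$ is a proper normal subgroup of $N_SP$, and so is fully normalized in $N_\cF(P)$. By \eqref{eqNoDiagonal}, no point of $\Lambda_{N_\cF(P)}$ has stabilizer $\Delta(U)$.
\end{proof}

\subsection{Subcentric subgroups}

Let $\cF$ again be any saturated fusion system on $S$. A finite group $M$ has \emph{characteristic $p$} if $C_M(O_p(M))\leq O_p(M)$. It is a \emph{model} of $\cF$ if in addition $S$ is a Sylow $p$-subgroup of $M$ and $\cF=\cF_S(M)$. The system $\cF$ is \emph{constrained} if $C_S(O_p(\cF))\leq O_p(\cF)$, and $Q\leq S$ is \emph{subcentric} if $N_\cF(Q^*)$ is constrained. We use the following known results.
\begin{itemize}
\item[(M1)] A constrained system has a model, unique up to isomorphism \cite[Theorem III.5.10]{AKO}. As an $(S,S)$-biset the model is isomorphic to $\Lambda_\cF$ \cite[Theorem B]{GR}.
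\item[(M2)] In a group of characteristic $p$, centralizers of $p$-subgroups have characteristic $p$ \cite[Lemma 2.2]{Henke}.
\item[(M3)] A subgroup $Q$ is subcentric if and only if $N_\cF(Q')$ is constrained for every fully normalized conjugate $Q'$, and if and only if $C_\cF(Q')$ is constrained for every fully centralized conjugate $Q'$. Overgroups of subcentric subgroups are subcentric \cite[Lemma 3.1 and Proposition 3.3]{Henke}.
\end{itemize}
For subcentric $Q$, let $m(Q)$ be the order of a model of $C_\cF(Q')$, where $Q'\sim_\cF Q$ is fully centralized. By the extension axiom different choices of $Q'$ give isomorphic centralizer systems, so $m(Q)$ depends only on the $\cF$-conjugacy class of $Q$.

\begin{lemma}\label{lemModels}
Let $P$ be fully normalized and subcentric, and let $M$ be a model of $\cN=N_\cF(P)$. Then $\abs{C_M(R)}=m(R)$ whenever $P\leq R\leq N_SP$, and $C_M(P)$ is a model of $C_\cF(P)$.
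\end{lemma}

\begin{proof}
Choose $\beta\in\cF(R,S)$ with $\beta(R)$ fully centralized. By Lemma \ref{lemNormalizerMap} there is $\gamma\in\cF(N_S(\beta P),N_SP)$ with $\gamma\beta(P)=P$. The domain of $\gamma$ contains $\beta(R)$ and $C_S(\beta R)$. So $R'=\gamma\beta(R)$ is fully centralized in $\cF$. The map $\gamma\beta$ is a morphism of $\cN$, so $R'$ is conjugate to $R$ in $M$.

Every $\cN$-conjugate of $R$ contains $P$, and so has the same centralizer in $N_SP$ as in $S$. Hence $R'$ is also fully centralized in $\cN$. Thus $C_S(R')$ is a Sylow $p$-subgroup of $C_M(R')$, and the fusion system of this group is $C_\cN(R')$. A morphism that is the identity on $R'$ preserves $P$, so $C_\cN(R')=C_\cF(R')$. By (M2), the group $C_M(R')$ is a model of $C_\cF(R')$. This proves both claims, since $R'=P$ when $R=P$.
\end{proof}

The next theorem is a biset counterpart of the fact that normalizers of fully normalized objects in Henke's subcentric linking localities are models \cite[Proposition 1(b)]{Henke}. The proof does not use the existence of these localities.

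\begin{theorem}\label{thmSubcentric}
Every subcentric subgroup $P$ satisfies $\abs{C_{\Lambda_\cF}(P)}=m(P)$. If $P$ is also fully normalized, then
\[
N_{\Lambda_\cF}(P)\cong\Lambda_{N_\cF(P)}\qquad\text{and}\qquad C_{\Lambda_\cF}(P)\cong\Lambda_{C_\cF(P)}.
\]
\end{theorem}

\begin{proof}
Write $\Lambda=\Lambda_\cF$. Both sides of the first equation depend only on the class of $P$, so we may assume throughout that $P$ is fully normalized. Put $N=N_SP$, and let $M$ be a model of $N_\cF(P)$, viewed as an $(N,N)$-biset.

Consider a subgroup $H\leq N\times N$ that contains $\Delta(P,\gamma)$ for some $\gamma\in\Aut_\cF(P)$. If $H$ fixes a point of $\Lambda$ or of $M$, then $H=\Delta(R,\psi)$ with $P\leq R\leq N$ and with $\psi\in\cF(R,N)$ extending $\gamma$. Such a $\psi$ is a morphism of $N_\cF(P)$, so \eqref{eqNonempty} and Lemma \ref{lemModels} give
\begin{equation}\label{eqCompare}
\abs{\Lambda^H}=\abs{C_\Lambda(R)}\qquad\text{and}\qquad\abs{M^H}=\abs{C_M(R)}=m(R).
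\end{equation}

We prove $\abs{C_\Lambda(P)}=m(P)$ by downward induction on $\abs P$. By (M3), the induction hypothesis and \eqref{eqCompare}, we have $\abs{\Lambda^H}=\abs{M^H}$ whenever $\Delta(P)<H\leq N\times N$. We also have
\[
\nu_\Lambda(\Delta(P),N\times N)=\nu_M(\Delta(P),N\times N).
\]
Indeed, $N\times N$ contains the normalizer of $\Delta(P)$ in $S\times S$, so the left side equals $\nu_\Lambda(\Delta(P),S\times S)$ by Lemma \ref{lemTransport}(i). By (M1) we have $M\cong\Lambda_{N_\cF(P)}$. If $P<S$, then $P<N$, and both sides vanish by \eqref{eqNoDiagonal}. If $P=S$, both sides equal $\abs{W_{S\times S}\Delta(S)}$.

For every $(N\times N)$-set $X$, M\"obius inversion in the subgroup lattice gives
\[
\nu_X(\Delta(P),N\times N)=\abs{X^{\Delta(P)}}+\sum_{\Delta(P)<H\leq N\times N}\mu(\Delta(P),H)\,\abs{X^H}.
\]
Comparing $X=\Lambda$ with $X=M$ we find $\abs{C_\Lambda(P)}=\abs{C_M(P)}=m(P)$, which completes the induction.

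Now \eqref{eqCompare} shows that $\abs{\Lambda^H}=\abs{M^H}$ for all $H\leq N\times N$ containing some $\Delta(P,\gamma)$. The group $P$ is normal in $M$ \cite[Theorem 2.1(b)]{Henke}, so $M$ is the disjoint union of the sets $M^{\Delta(P,\gamma)}$. For any $L\leq N\times N$ we therefore have
\[
\abs{N_\Lambda(P)^L}=\sum_{\gamma\in\Aut_\cF(P)}\abs[\big]{\Lambda^{\gen{L,\Delta(P,\gamma)}}}=\sum_{\gamma\in\Aut_\cF(P)}\abs[\big]{M^{\gen{L,\Delta(P,\gamma)}}}=\abs{M^L}.
\]
Hence $N_\Lambda(P)\cong M$. Taking $L\leq C_S(P)\times C_S(P)$ and only the term with $\gamma$ the identity, we get $C_\Lambda(P)\cong C_M(P)$ in the same way. By (M1) and Lemma \ref{lemModels}, the bisets $M$ and $C_M(P)$ are $\Lambda_{N_\cF(P)}$ and $\Lambda_{C_\cF(P)}$.
\end{proof}

\end{document}
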